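# Two-loop Kaluza-Klein photon masses in 5D QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** In massless QED on $\mathbb R^4\times S_1$ the 1-loop correction to the squared mass of a Kaluza-Klein photon is the same at every level $n$. We calculate the 2-loop correction in closed form, for all $n\ge1$ and any Wilson-line phase. It is finite and depends on the level. The double sum over winding numbers reduces to a finite sum of elementary functions, a polynomial in $n$ and an $n$-independent polylogarithmic term. For periodic fermions the irreducible 2-loop contributions at the first two levels are $-\frac{13}{2016}\alpha^2/R^2$ and $-\frac{19}{2016}\alpha^2/R^2$. At high levels the correction grows like $\sqrt n$.

## 1 Introduction

At tree level the Kaluza-Klein (KK) towers of massless 5D fields are degenerate, so radiative corrections determine their ordering and decays. Cheng, Matchev and Schmaltz [1] calculated these corrections at one loop. Puchwein and Kunszt [2] rederived them with mixed position-/momentum-space propagators, which isolate the finite effects of windings around the circle; see also [3]. For 5D QED the result is
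$$\delta m_n^2=-\frac{\alpha\,\zeta(3)}{\pi^3R^2},$$
where $\alpha$ is the 4D fine-structure constant. It does not depend on $n$.

Later calculations of the KK spectrum have remained at one loop [4,5], although it was noted in [4], for a scalar theory, that level independence should fail at two loops. Known 2-loop results concern the zero mode of $A_5$ and its potential [6–8], or the divergences of a scalar model [9]. In thermal field theory the 2-loop current correlator has been reduced to master sum-integrals, whose spectral functions were evaluated numerically in four dimensions [10]. The thermal analogue of the KK mass shell is the correlator at imaginary momentum studied in [11]. Massless bosonic 2-loop sum-integrals without external momentum are known analytically [12].

To our knowledge the 2-loop masses of the KK-photons have not been calculated. We obtain them here for the whole tower, in Eqs. (3.9) and (3.10).

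The method was suggested by an observation of Berends, Davydychev and Ussyukina [13]: the threshold value of the 4D sunset diagram differs from its continued pseudothreshold value only by elementary terms. We construct an elementary function of this type whose Fourier coefficients are the winding integrals, up to rational terms. It is supported on a triangle, so Poisson resummation leaves a finite sum.

Sec. 2 contains the winding expansion and the 1-loop input. In Sec. 3 we reduce and sum the 2-loop diagrams and discuss the result. The central integral identity is proved in Appendix A. Appendix B treats convergence and the remaining sums.

## 2 Propagators on $\mathbb R^4\times S_1$

### 2.1 Winding expansion

We work in Euclidean space with one massless Dirac fermion, and set $L=2\pi R$ and $\alpha=e^2/(4\pi L)$. The fifth momentum of the fermion lies in $(\mathbb Z+a)/R$ with $0\le a<1$, and $\theta=2\pi a$ is the background Wilson-line phase. Refs. [1,2] use $\theta=0$, while the minimum of the 1-loop potential is at $\theta=\pi$ [14].

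We write $\int_P=L^{-1}\sum_{P_5}\int d^{D-1}p/(2\pi)^{D-1}$ and regularize dimensionally. At $D=5$ there are no 1-loop poles [15], so $e$ is the long-distance charge of the uncompactified theory. A Chern-Simons vertex is of order $e^3$ and does not affect the self-energy at order $e^4$.

The functions that will appear are
$$C_s=\sum_{w\ge1}\frac{\cos w\theta}{w^s},\qquad \mathrm{Cl}_2=\sum_{w\ge1}\frac{\sin w\theta}{w^2},\qquad \Lambda=\sum_{w>v\ge1}\frac{\cos w\theta}{w^3v}.$$
Summing the 5D scalar propagator over windings gives
$$T(\theta,m^2)\equiv\int_P\frac1{P^2+m^2}=\frac{m^3}{24\pi^2}+\sum_{w\ge1}\frac{(1+wmL)\,e^{-wmL}\cos w\theta}{4\pi^2L^3w^3}.\tag{2.1}$$
In particular
$$T_\theta\equiv T(\theta,0)=\frac{C_3}{4\pi^2L^3},\qquad J\equiv\int_P\frac1{P^4}=\frac{C_1}{8\pi^2L}.$$

### 2.2 Photon propagator

Let $K=(k,n/R)$ with $n\geq1$, and let $\Pi=\Pi_1+\Pi_2+\dots$ be the self-energy of the three polarizations orthogonal to $k$ and to the fifth direction. The pole lies at $K^2+\Pi(K^2)=0$, where $K^2=-\delta m_n^2$. At one loop a Feynman parameter gives
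$$\Pi_1=4e^2\Big[\int_0^1\!dx\,T\big(\theta-2\pi nx,\,x(1-x)K^2\big)-T_\theta+\tfrac12K^2B\Big],$$
$$B=\int_P\frac1{P^2(P-K)^2}=-\int_0^1\!dx\,\frac{\partial T}{\partial m^2}\big(\theta-2\pi nx,\,x(1-x)K^2\big).$$
For $w\neq0$ we have $\int_0^1e^{2\pi inwx}dx=0$ and $\int_0^1x(1-x)e^{2\pi inwx}dx=-2/(2\pi nw)^2$. Hence $B\to0$ for $K^2\to0^+$, and
$$\Pi_1=\mu^2\Big(1-\frac{R^2K^2}{n^2}\Big)+o(K^2),\qquad \mu^2=-4e^2T_\theta=-\frac{\alpha C_3}{\pi^3R^2}.\tag{2.2}$$
The same argument applies to $B_M=\int_PP_M/[P^2(P-K)^2]=K_MB_1+\delta_{M5}B_2$. Here $B_1$ stays bounded and $B_2\to0$, so $B_MB_M\to0$.

Solving the pole equation through order $\alpha^2$ gives
$$\delta m_n^2=\mu^2+\frac{\mu^4R^2}{n^2}+\Pi_2(0).\tag{2.3}$$

## 3 2-loop corrections on $\mathbb R^4\times S_1$

### 3.1 Reduction on the mass shell

The diagrams are the two fermion self-energy insertions and the vertex correction. Let $P,Q$ be fermion momenta and
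$$d_1=P^2,\quad d_2=Q^2,\quad d_3=(P-K)^2,\quad d_4=(Q-K)^2,\quad d_5=(P-Q)^2.$$
In Feynman gauge, with an average over $K\to-K$ understood,
$$\Pi^{(2)}_{MM}=e^4\int_{P,Q}\Big[\frac{2t_a}{d_1^2d_2d_3d_5}+\frac{t_b}{d_1d_2d_3d_4d_5}\Big].$$
The Dirac traces are
$$\begin{aligned}
t_a&=2(D-2)^2\big[(d_3-K^2)(d_1+d_2-d_5)+2d_1K\!\cdot\!Q\big],\\
t_b&=-2(D-2)\big[(D-4)(d_1d_4+d_2d_3-K^2d_5)\\
&\qquad\qquad+2(d_2+d_3-d_5-K^2)(d_1+d_4-d_5-K^2)\big].
\end{aligned}\tag{3.1}$$
The only UV pole is that of the uncompactified theory. It is proportional to $K^4$ and does not move the pole at this order.

The limit $K^2\to0^+$ needs care, because the KK-photon then sits at several thresholds. We use the threshold expansion [16] with $\lambda=R\sqrt{K^2}$. Potential and ultrasoft loops have measures $\lambda^5$ and $\lambda^8$. A nearly on-shell massive line or a potential zero mode counts as $\lambda^{-2}$, and an ultrasoft zero mode as $\lambda^{-4}$. Up to logarithms one finds:

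- The scalar integral with five distinct propagators is $O(1)$. Its leading non-analytic regions have two potential loops, $\lambda^{10-10}$, or two ultrasoft loops, $\lambda^{16-16}$. Mixed regions, including those with a soft loop, are $O(\lambda)$ or scaleless.
- The scalar integrals with four distinct propagators are $O(1)$.
- A doubled massive line gives at most $\lambda^{5-6}$.

A doubled massless line occurs only for $\theta=0$. Its extra pole is cancelled by the fermion numerators; in the trace it carries the factor $T_0-T_\theta=0$.

All terms of (3.1) with an explicit $K^2$ therefore vanish in the limit. The same counting gives $K^2\Pi_{55}^{(2)}\to0$. The Ward identity implies $\Pi_{MM}=(D-2)\Pi+K^2\Pi_{55}/k^2$, so the trace determines $\Pi_2(0)$.

Several remaining terms of $t_b$ factorize into $T_0B$, $T_\theta B$ or $B_MB_M$, and vanish by Sec. 2.2. What is left is
$$\Pi_2(0)=4e^4\Big\{(D-2)\big[H+(T_0-T_\theta)J\big]-(D-4)(S-S_0)\Big\},$$
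$$H=\int_{P,Q}\frac{2K\cdot Q}{d_1d_2d_3d_5},\qquad S=\int_{P,Q}\frac1{d_2d_3d_5},\qquad S_0=\int_{P,Q}\frac1{d_1d_2d_5}.$$
The coefficients of $H$ and $S$ agree with the thermal reduction in Eq. (2.10) of [10].

Let $\bar H$ be $H$ with the numerator $2K\cdot(P-Q)$. On shell $2K\cdot P=d_1-d_3$, so $H+\bar H=S-S_0$. At $D=5$ this gives
$$\Pi_2(0)=4e^4\big[3(T_0-T_\theta)J+2H-\bar H\big].\tag{3.2}$$

### 3.2 Summation over winding numbers

Assign winding numbers $w_1,w_2,w_3$ to the lines with momenta $K-P$, $Q$, $P-Q$. Only the differences $w_{ij}=w_i-w_j$ matter, and we may set $w_1=0$. On the triangle $u_i\ge0$, $\sum u_i=1$, with measure $du=du_2\,du_3$, define
$$\tau=\sqrt{u_1u_2u_3},\qquad y=\sum u_iw_i,\qquad z_i=w_i-y,\qquad \Delta=\sum u_iz_i^2 .$$

On shell $1/(d_1d_3)=\int_0^1dx\,(P-xK)^{-4}$. Introduce Schwinger parameters $t/u_i$ for the three resulting lines. The Gaussian integrals give the weight
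$$(4\pi)^{-D}\,t^{2-D}dt\;\tau^{D-4}du\;e^{2\pi inxy-L^2\Delta/4t}.$$
The doubled line supplies a factor $t/u_1$, and $2K\cdot Q$ is replaced by its saddle-point value $2\pi in\,u_2z_2/t$.

The term without windings is scaleless. We omit it, mark this by a prime, and integrate over $t$ and $x$:
$$H=\frac1{64\pi^5L^4}{\sum_w}'\cos(\theta w_{12})\,h(w),\qquad \bar H=\frac1{64\pi^5L^4}{\sum_w}'\cos(\theta w_{13})\,h(w),\tag{3.3}$$
$$h(w)=\int du\,\frac{\tau N}{\Delta^2}\,(\cos2\pi ny-1),\qquad N=-\frac{u_2z_2}{u_1z_1}.\tag{3.4}$$
These integrals and sums converge absolutely (Appendix B).

With $b_i=1-u_i$ and $\beta_i=\arctan(\tau/u_i)$, introduce
$$\begin{aligned}F(u_1,u_2,u_3)={}&\tfrac12(b_1^2-3b_2^2+5b_3^2)\,\tau+b_3^2(2b_2^2-2b_1^2-b_3^2)\,\beta_2\\&+b_2^4\,\beta_3-\tfrac\pi2u_1^3(u_1+4u_3).\end{aligned}\tag{3.5}$$
This function vanishes on the boundary of the triangle. Appendix A shows that $\int F\,du=\pi/420$ and that
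$$h(w)=-2\pi^4n^4\!\int du\,F\cos2\pi ny\;-\;\Omega(w)\;-\;\delta_{w_1,w_3}\frac{\pi^3n^2}{12\,w_{12}^2}.\tag{3.6}$$
For distinct winding numbers, with $\sigma_{ij}=\mathrm{sgn}\,w_{ij}$,
$$\Omega=\frac\pi4\Big[-\frac1{w_{12}^2w_{31}^2}+\frac{\sigma_{12}\sigma_{23}}{w_{23}^3}\Big(\frac2{w_{12}}-\frac3{w_{31}}\Big)+\sigma_{31}\sigma_{23}\frac{6w_{12}+w_{31}}{w_{12}^2w_{23}^3}\Big].\tag{3.7}$$
If two winding numbers coincide and $w_i$ differs from them by $w$, then $w^4\Omega=\frac\pi2,\frac{5\pi}4,-\frac{3\pi}2$ for $i=1,2,3$ respectively.

The first term of (3.6) is a Fourier coefficient of $F$. Let $\sum_j$ denote the finite sum over
$$j_1\in\mathbb Z-a,\quad j_2\in\mathbb Z+a,\quad j_3\in\mathbb Z,\qquad j_i>0,\quad j_1+j_2+j_3=n,$$
and put $F_{ikl}=F(j_i/n,j_k/n,j_l/n)$. These triples label the states of a massive antifermion, fermion and photon that are at threshold. Poisson resummation gives
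$${\sum_w}'\cos(\theta w_{12})\int du\,F\cos2\pi ny=\frac1{2n^2}\sum_j(F_{123}+F_{213})-\frac\pi{420}.$$
With the phase $\cos\theta w_{13}$ the summand is $F_{132}+F_{231}$ instead.

The second term of (3.6) is summed in Appendix B:
$${\sum_w}'(2\cos\theta w_{12}-\cos\theta w_{13})\frac\Omega\pi=15\big(\zeta(3)-C_3\big)C_1-5\,\mathrm{Cl}_2^2+15\Lambda-2\zeta(2)C_2+\tfrac32\zeta(4).\tag{3.8}$$
With the same weights, the third term contributes $-\frac16\pi^3n^2\big(2C_2-\zeta(2)\big)$.

### 3.3 Corrections to the KK-photon masses

Insert these sums in (3.2) and (2.3), and use $C_2=\pi^2(\frac16-a+a^2)$. The mass shift through order $\alpha^2$ is
$$\boxed{\;\delta m_n^2=-\frac{\alpha\,C_3}{\pi^3R^2}+\frac{\alpha^2}{R^2}\Big[\frac{C_3^2}{\pi^6n^2}+Z_n(\theta)\Big]\;}\tag{3.9}$$
with
$$\boxed{\begin{aligned}Z_n(\theta)={}&\frac{n^4}{840}-\frac{n^2}{144}+\frac7{720}+\frac{(n^2-1)\,a(1-a)}{12}\\&+\frac{5\,\mathrm{Cl}_2^2-9\big(\zeta(3)-C_3\big)C_1-15\Lambda}{4\pi^4}\\&-\frac{n^2}{4\pi}\sum_j\big(2F_{123}+2F_{213}-F_{132}-F_{231}\big).\end{aligned}}\tag{3.10}$$
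At $\theta=0$ the product $(\zeta(3)-C_3)C_1$ is zero. For several fermions with charges $q_f$ and phases $\theta_f$, replace $C_3$ by $\sum q_f^2C_3(\theta_f)$ and $Z_n$ by $\sum q_f^4Z_n(\theta_f)$ in (3.9).

For periodic fermions $\Lambda=\pi^4/360$, and
$$Z_n(0)=\frac{n^4}{840}-\frac{n^2}{144}-\frac1{1440}-\frac{n^2}{2\pi}\sum_jF_{123}.$$
The sum is empty for $n=1,2$, and $F(\frac13,\frac13,\frac13)=\frac2{9\sqrt3}-\frac{5\pi}{162}$. Therefore
$$Z_1(0)=-\frac{13}{2016},\qquad Z_2(0)=-\frac{19}{2016},\qquad Z_3(0)=\frac{347}{2016}-\frac1{\sqrt3\,\pi}.$$
Every $Z_n(0)$ is negative, because symmetrizing (3.4) in the labels 2 and 3 replaces $N$ by $\frac12$.

The level dependence cannot be absorbed into $R$ and a common mass shift. The following combination vanishes at tree level and at one loop, and its leading value is
$$5m_1^2-8m_2^2+3m_3^2=\frac{\alpha^2}{R^2}\Big[\frac{47}{84}-\frac{\sqrt3}\pi+\frac{10\,\zeta(3)^2}{3\pi^6}\Big]\approx0.0132\,\frac{\alpha^2}{R^2}.$$

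In the stable vacuum $\theta=\pi$ one has $\Lambda\approx0.08779$ and
$$Z_1(\pi)=\frac1{252}+\frac{63\,\zeta(3)\ln2-60\Lambda}{16\pi^4}\approx0.0343,\qquad Z_2(\pi)\approx0.0703 .$$

### 3.4 High levels and checks

Suppose two winding numbers coincide and $w_i$ differs from them by $w$. The integral (3.4) at fixed $u_i=t$ is then a Beta function, and
$$h=\frac{\kappa_i}{w^4}\int_0^1\frac{dt}{t^{3/2}}(\cos2\pi nwt-1)=-\frac{2\pi\kappa_i\sqrt n}{|w|^{7/2}}+O(w^{-4}),\tag{3.11}$$
where $(\kappa_1,\kappa_2,\kappa_3)=(\frac\pi{16},\frac\pi2,-\frac{3\pi}8)$. By (B.1), all other windings together contribute $O(n^{1/4})$. Thus
$$Z_n(\theta)=\frac{20\,\zeta(7/2)-23\,C_{7/2}}{16\pi^3}\,\sqrt n+O(n^{1/4}).\tag{3.12}$$

This derivation does not use $F$, so it tests the large cancellations in (3.10). For $\theta=0$ the comparison is:

| $n$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $-10^3Z_n$ from (3.10) | 6.45 | 9.42 | 11.65 | 13.51 |
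| same, from the leading term of (3.12) | 6.81 | 9.64 | 11.80 | 13.63 |

A second check concerns the phase dependence. The term $(n^2-1)a(1-a)/12$ alone would give a cusp at $a=0$. For small $a$, however, the finite sum contains the points $j_2=a$, where $F\simeq2\pi u_1^2u_2u_3$. They contribute $-an^{-2}\sum_{j=1}^{n-1}j^2(n-j)=-(n^2-1)a/12$, which cancels the cusp for every $n$.

## 4 Conclusion

We have extended the KK-photon mass shift of [1,2] to two loops, in closed form for every level and Wilson-line phase. The result needs no new counterterm on the mass shell. The level independence found at one loop is broken, and the ratio of the 2-loop to the 1-loop shift generically grows like $\alpha\sqrt n$.

Threshold terms such as $(K^2)^{3/2}$ in $\Pi_1$ enter at order $\alpha^{5/2}$, and we have not calculated that order. The 2-loop masses of KK-fermions and non-abelian gauge bosons, and the brane terms on the orbifold, also remain to be determined.

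## A Evaluation of the winding integrals

We prove (3.6) by integrating first along the lines of constant $y$. Write
$$\langle g\rangle(y)=\int du\,g\;\delta\Big(y-\sum u_iw_i\Big),\qquad r=\langle F\rangle,\qquad\rho=\langle\tau N/\Delta^2\rangle .$$
We will show that $\ell=\rho+r''''/8$ is linear in $y$ between consecutive $w_i$. To begin with, take the $w_i$ real and distinct and $y\ne w_i$. Put $V=w_{12}w_{23}w_{31}$.

### A.1 Derivatives of $F$

We use the vector fields
$$\nabla_1=\partial_2-\partial_3\ \text{(and cyclic)},\qquad X=w_{23}\partial_1+w_{31}\partial_2+w_{12}\partial_3,\qquad E=u_2\partial_2+u_3\partial_3-b_1\partial_1 .$$
They satisfy $\nabla_1y=w_{23}$, $Xy=0$, $X\Delta=-V$ and $Ey=-z_1$.

Let $s_i=\mathrm{sgn}\,z_i$ and $\varepsilon_1=(s_2-s_3)/2$, with cyclic permutations. The line of constant $y$ meets the edge $u_i=0$ exactly when $\varepsilon_i\neq0$. Denoting the value there by $g|_i$, integration by parts gives
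$$\langle Xg\rangle=-\sum_i\varepsilon_i\,g|_i,\qquad(\nabla_ky)\,\langle g\rangle'=\langle\nabla_kg\rangle+\sum_i\varepsilon_i\frac{\nabla_ku_i}{Xu_i}\,g|_i .\tag{A.1}$$

The angles obey $d\beta_1=\eta_3-\eta_2$, where $\eta_1=u_1(u_2du_3-u_3du_2)/(2\tau b_1)$, again with cyclic permutations. Successive differentiation of (3.5) gives
$$\begin{aligned}
\nabla_2F&=4b_3(u_2-3u_1u_3)\beta_2-4\tau(u_2+3u_1u_3)/b_1+6\pi u_1^2u_3,\\
\nabla_1\nabla_2F&=8(b_3+u_1-3u_1u_3)\beta_2-8\tau(1-3u_1)/b_1-6\pi u_1^2,\\
\nabla_3\nabla_1\nabla_2F&=8G-12\pi u_1,\qquad G=(1-3u_3)\beta_2+\tau\big(3/b_1+2/b_1^2\big).
\end{aligned}$$

On the edge $u_i=0$ we have $\beta_i=\pi/2$, and the other two angles vanish. Hence $F$ and $\nabla_2F$ vanish on all edges. The function $\nabla_1\nabla_2F$ vanishes on edge 1 and equals $2\pi u_1(3u_1-2)$ on edge 2. Also $u_1|_2=z_3/w_{31}$ and $u_1|_3=-z_2/w_{12}$.

Apply the second rule in (A.1) three times, evaluate $\langle u_1\rangle$ with the first, and differentiate once more. The result is
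$$Vr''''=8\langle G\rangle'-\frac{12\pi}{w_{23}}\Big(\frac{\varepsilon_2z_3}{w_{31}^2}+\frac{\varepsilon_3z_2}{w_{12}^2}\Big)+4\pi\varepsilon_2\frac{3z_3-w_{31}}{w_{31}^3}.\tag{A.2}$$

The field $E$ has divergence 2 and is tangent to edges 2 and 3, while $G$ vanishes on edge 1. Therefore
$$-z_1\langle G\rangle'=\langle(E+1)G\rangle,\qquad(E+1)G=(1-6u_3)\beta_2+\frac\tau{u_1}\Big(\frac1{b_3}+\frac2{b_1}-6\Big).\tag{A.3}$$

### A.2 A total derivative

Define $\gamma=\arctan\big(w_{23}\tau/(u_1z_1)\big)$ and
$$\Phi=\frac{u_3(1-3u_3)}{w_{12}}\beta_2-\frac{z_1(3z_2+w_{31})}{w_{12}w_{23}^2}\gamma+\frac{z_1w_{31}}{w_{23}}\frac\tau\Delta-\frac{3\tau}{w_{23}} .$$
We claim that
$$X\Phi=(E+1)G-z_1V\frac{\tau N}{\Delta^2}.\tag{A.4}$$

The derivatives needed to verify this are
$$X\beta_2=\frac1{2\tau}\Big(\frac{u_1z_1}{b_1}-\frac{u_3z_3}{b_3}\Big),\qquad X\gamma=\frac1{2\tau}\Big(\frac{z_1z_2z_3}\Delta-\frac{u_1z_1}{b_1}\Big).$$
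Parametrize the line by $b_1$. With $p=w_{12}w_{13}$ and $q=w_{12}+w_{13}$,
$$w_{23}u_2=w_{13}b_1-z_1,\qquad w_{23}u_3=z_1-w_{12}b_1,\qquad\Delta=z_1(q-z_1)-pb_1,$$
and $X=-w_{23}\,d/db_1$.

Subtract the derivatives of the first three terms of $\Phi$ from the right side of (A.4). The terms with $\beta_2$ cancel, as do the poles at $b_3=0$, $b_1=0$ and $\Delta=0$. The remainder is
$$\frac{3\big[z_1(z_1+q)-2(p+qz_1)b_1+3pb_1^2\big]}{2\tau w_{23}^2}=3\frac{d\tau}{db_1}.$$
This is $X$ applied to the last term of $\Phi$, which proves (A.4).

The angle $\gamma$ equals $\frac\pi2\sigma_{23}s_1$ on edge 1 and vanishes on the other edges. Using $u_3|_2=-z_1/w_{31}$ and (A.3), the line integral of (A.4) becomes
$$V\rho+\langle G\rangle'=-\frac\pi{2w_{12}}\Big[\varepsilon_2\frac{3z_1+w_{31}}{w_{31}^2}+s_1|\varepsilon_1|\frac{3z_2+w_{31}}{w_{23}^2}\Big].$$
Eliminating $\langle G\rangle'$ with (A.2) gives the piecewise linear function
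$$\ell=\frac\pi{2V}\Big\{\varepsilon_2\Big[\frac{3z_3-w_{31}}{w_{31}^3}-\frac{3z_3}{w_{23}w_{31}^2}-\frac{3z_1+w_{31}}{w_{12}w_{31}^2}\Big]-\frac{3\varepsilon_3z_2}{w_{23}w_{12}^2}-s_1|\varepsilon_1|\frac{3z_2+w_{31}}{w_{12}w_{23}^2}\Big\}.\tag{A.5}$$

Since $\int\varepsilon_2\,g\,dy=\int_{w_1}^{w_3}g\,dy$, and cyclically, the terms with $\varepsilon_2$ and $\varepsilon_3$ integrate to the first term of (3.7). The last term of (A.5) gives the other two. Thus $\int\ell\,dy=\Omega$.

### A.3 Coinciding windings and boundary terms

When $y$ separates $w_i$ from the other two winding numbers, (A.5) simplifies. For $i=1,2,3$ respectively,
$$\frac{2s_1\ell}{\pi}=\frac{2w_{12}w_{31}+3z_1(w_{12}-w_{31})}{w_{12}^3w_{31}^4},\quad\frac{3z_2-w_{12}}{w_{12}^3w_{23}^3},\quad\frac{w_{12}w_{31}+3z_3(w_{23}-w_{31})}{w_{23}^3w_{31}^4}.$$
The functions $r$ and $\rho$ are analytic in $y$ and $w$ as long as the line avoids the corners. We may therefore let the other two winding numbers coincide. Placing $w_i$ at 0 and the pair at 1 gives
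$$\ell=\pi(3y-1),\qquad\tfrac\pi2(3y+1),\qquad-3\pi y .$$
Their integrals, rescaled by homogeneity, are the values of $\Omega$ listed after (3.7).

Now take integer $w_i$ and $\varphi=\cos2\pi ny-1$, so that $h=\int(\ell-r''''/8)\,\varphi\,dy$. Because $\ell$ is linear between integers, $\int\ell\varphi\,dy=-\Omega$.

In the other term we integrate by parts four times on each interval. At the endpoints $\varphi=\varphi'=\varphi'''=0$. Since $r''''\varphi$ is absolutely integrable, $r'''\varphi$ and $r''\varphi'$ tend to zero there. Only $r'\varphi''$ can contribute, and there are two cases:

- If $w_1\neq w_3$, then $r'=\langle\nabla_2F\rangle/w_{31}$ is continuous and vanishes at both ends of its support. There is no boundary term.
- If $w_1=w_3$, one endpoint corresponds to the edge $u_2=0$. The normal derivative of $F$ there is $2\pi u_1^2u_3$, with integral $\pi/6$. This contributes $-\frac18(2\pi n)^2\frac{\pi}{6w_{12}^2}$ to $h$.

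This proves (3.6).

Finally, consider the integral of $F$ at fixed $u_i=t$. It solves $r''''=8(\ell-\kappa_it^{-3/2})$ with $y=1-t$. It vanishes at both ends, and its slopes there were just found. For $i=1,2,3$ the solutions $r/\pi$ are
$$\begin{gathered}\tfrac8{15}t^{5/2}-t^3+\tfrac23t^4-\tfrac15t^5,\\ \tfrac16t-2t^2+\tfrac{64}{15}t^{5/2}-3t^3+\tfrac23t^4-\tfrac1{10}t^5,\\ t^2-\tfrac{16}5t^{5/2}+3t^3-t^4+\tfrac15t^5 .\end{gathered}$$
Each integrates to $1/420$. This gives $\int F\,du=\pi/420$ in three ways and checks (A.5).

## B Sums over winding numbers

### B.1 Convergence

Coinciding windings are covered by (3.11). For distinct windings set $w_1=0$, $u_1=s$, $u_2=(1-s)t$, and
$$\bar w=tw_2+(1-t)w_3,\qquad v=t(1-t)w_{23}^2,\qquad W=\max(|w_2|,|w_3|).$$
Then
$$h=\int_0^1\!ds\int_0^1\!dt\,\frac{\sqrt{st(1-t)}}{(v+s\bar w^2)^2}\Big[t+\frac v{w_{23}s\bar w}\Big]\big(\cos[2\pi n(1-s)\bar w]-1\big).$$

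The first term in brackets contributes at most $2\int du\,\tau/\Delta^2$. This is $O(|V|^{-4/3})$, because $\Delta=\sum_{i<j}u_iu_jw_{ij}^2\ge3(\tau^4V^2)^{1/3}$.

For the second term use $|\cos x-1|\le2|x|^{1/4}$ and
$$\int_0^1\frac{v^{3/2}\,ds}{\sqrt s\,(v+s\bar w^2)^2}\le\frac{3}{\sqrt{v+\bar w^2}}\le\frac{3}{[t(1-t)W^2]^{1/6}}.$$
The last step holds because $v+\bar w^2=tw_2^2+(1-t)w_3^2\ge\max\big(1,t(1-t)W^2\big)$. By Hölder's inequality, $\int dt\,|\bar w|^{-3/4}[t(1-t)]^{-1/6}=O(W^{-3/4})$. Hence
$$|h(w)|\le\mathrm{const}\cdot\big(|V|^{-4/3}+n^{1/4}w_{23}^{-2}W^{-13/12}\big),\tag{B.1}$$
which is summable.

The function $\Omega$ is also absolutely summable. In particular, the $w_{23}^{-3}$ terms of (3.7) cancel for $|w_{23}|\ll|w_{12}|$. By (3.6) the series resummed in Sec. 3.2 therefore converges absolutely. Since $F$ extended by zero is continuous, Poisson resummation applies.

### B.2 The sum of $\Omega$

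Fix $w_{12}=w>0$, write $c=w_{23}$, and let $\zeta_w(k)=\sum_{0<v<w}v^{-k}$. By partial fractions, the three terms in the bracket of (3.7), summed over $c\ne0,-w$, give
$$\frac1{w^4}-\frac{2\zeta(2)}{w^2},\qquad\frac{10\zeta(3)}w+\frac{6\zeta_w(1)}{w^3}-\frac8{w^4},\qquad\frac{2\zeta(2)-2\zeta_w(2)}{w^2}-\frac{10\zeta_w(3)}w-\frac6{w^4}.$$

We compare these with the convolutions
$$\begin{aligned}P_{13}&=\sum_{c\neq0,w}\frac1{|w-c|\,|c|^3}=\frac{2\zeta_w(3)}w+\frac{2\zeta_w(2)-2\zeta(2)}{w^2}+\frac{4\zeta_w(1)}{w^3}+\frac4{w^4},\\
P_{22}&=\sum_{c\neq0,w}\frac{\mathrm{sgn}[c(w-c)]}{(w-c)^2c^2}=\frac{4\zeta_w(2)-4\zeta(2)}{w^2}+\frac{8\zeta_w(1)}{w^3}+\frac6{w^4}.\end{aligned}$$
Multiplying Fourier series shows that
$$\sum_{w\ge1}P_{13}\cos w\theta=2C_1C_3-\zeta(4),\qquad\sum_{w\ge1}P_{22}\cos w\theta=\zeta(4)-2\,\mathrm{Cl}_2^2 .$$

The three terms above add up to
$$\frac{10\zeta(3)}w-5P_{13}+2P_{22}+\frac{10\zeta_w(1)}{w^3}-\frac{2\zeta(2)}{w^2}-\frac5{w^4}.$$
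Negative $w_{12}$ doubles the sum, and coinciding windings add $\frac{7\pi}2C_4-3\pi\zeta(4)$. Therefore
$${\sum_w}'\cos(\theta w_{12})\frac\Omega\pi=5\big(\zeta(3)-C_3\big)C_1-2\,\mathrm{Cl}_2^2+5\Lambda+C_4-\zeta(2)C_2+\tfrac12\zeta(4).\tag{B.2}$$
The case $\theta=0$ follows by continuity.

Next, the identity $\sigma_{12}\sigma_{23}+\sigma_{23}\sigma_{31}+\sigma_{31}\sigma_{12}=-1$ gives
$$\Omega(w_1,w_2,w_3)+\Omega(w_1,w_3,w_2)=\frac\pi4\Big[\sum_{\rm cyclic}\frac{\sigma_{12}\sigma_{23}}{w_{12}^2w_{23}^2}-\frac1{w_{12}^2w_{31}^2}\Big].$$
At fixed $w_{12}=w$ the bracket sums to $P_{22}+3/w^4-2\zeta(2)/w^2$. Coinciding windings add $\frac{3\pi}2C_4-\frac\pi2\zeta(4)$, so
$${\sum_w}'(\cos\theta w_{12}+\cos\theta w_{13})\frac\Omega\pi=3C_4-\zeta(2)C_2-\mathrm{Cl}_2^2 .\tag{B.3}$$
Three times (B.2) minus (B.3) is (3.8).

## References

1. H.-C. Cheng, K. T. Matchev and M. Schmaltz, *Radiative corrections to Kaluza-Klein masses*, Phys. Rev. D66 (2002) 036005, hep-ph/0204342.
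2. M. Puchwein and Z. Kunszt, *Radiative corrections with 5D mixed position-/momentum-space propagators*, hep-th/0309069.
3. L. Da Rold, *Radiative corrections in 5D and 6D expanding in winding modes*, hep-th/0311063.
4. S. Bauman and K. R. Dienes, *Kaluza-Klein masses and couplings: radiative corrections to tree-level relations*, arXiv:1112.5631.
5. A. Freitas, K. Kong and D. Wiegand, *Radiative corrections to masses and couplings in Universal Extra Dimensions*, arXiv:1711.07526.
6. N. Maru and T. Yamashita, *Two-loop calculation of Higgs mass in gauge-Higgs unification: 5D massless QED compactified on $S^1$*, Nucl. Phys. B754 (2006) 127, hep-ph/0603237.
7. Y. Hosotani, N. Maru, K. Takenaga and T. Yamashita, *Two loop finiteness of Higgs mass and potential in the gauge-Higgs unification*, arXiv:0709.2844.
8. J. Hisano, Y. Shoji and A. Yamada, *To be, or not to be finite? The Higgs potential in gauge-Higgs unification*, arXiv:1908.09158.
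9. N. Uekusa, *Two-loop corrections and predictability on orbifold*, arXiv:0909.0825.
10. M. Laine, *NLO thermal dilepton rate at non-zero momentum*, arXiv:1310.0164.
11. H. B. Meyer, *Euclidean correlators at imaginary spatial momentum and their relation to the thermal photon emission rate*, arXiv:1807.00781.
12. A. I. Davydychev, P. Navarrete and Y. Schröder, *Factorizing two-loop vacuum sum-integrals*, arXiv:2312.17367.
13. F. A. Berends, A. I. Davydychev and N. I. Ussyukina, *Threshold and pseudothreshold values of the sunset diagram*, hep-ph/9712209.
14. Y. Hosotani, *Dynamical mass generation by compact extra dimensions*, Phys. Lett. B126 (1983) 309.
15. P. Candelas and S. Weinberg, *Calculation of gauge couplings and compact circumferences from self-consistent dimensional reduction*, Nucl. Phys. B237 (1984) 397.
16. M. Beneke and V. A. Smirnov, *Asymptotic expansion of Feynman integrals near threshold*, hep-ph/9711391.
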